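\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{de}{Definition}
\newtheorem{theo}{Theorem}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Mb{\overline{\mathcal M}}
\def\Mt{\widetilde{\mathcal M}}
\def\At{\tilde{\mathcal A}_N}
\def\Alt{\mathfrak A_\infty}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Residues on the modular tower of real stable curves and the Euler class of the dyadic circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapoudjian made Neretin's spheromorphism group act on a tower of moduli spaces of real stable curves of genus zero. From the fundamental group of the tower he extracted a non-trivial central extension by $\Z/2\Z$, the Euler class of the dyadic circle. We give a short proof of this theorem which uses no presentation of the quasi-braid groups. The ``stable length'' defining the extension is the monodromy of the bundle of logarithmic volume forms. Residues then identify the extension with the one given by the signature of permutations of the vertices of the tree, and one commutator shows that it does not split. In particular the Euler class equals the Virasoro-type class, from which it was expected to differ.
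\end{abstract}

Neretin's group $N$ \cite{ne} consists of the automorphisms of the dyadic tree which are defined only near infinity. In \cite{k1}, Kapoudjian constructs an action of $N$ on an inductive limit of moduli spaces of real stable curves. Lifting it to the universal cover gives an extension
$$1\to PJ_{2^\infty}\longrightarrow \At\longrightarrow N\to 1$$
by an infinite pure quasi-braid group. He also defines a stable length $\ell_\infty:PJ_{2^\infty}\to\Z/2\Z$. His main theorem (\cite[Theorem 3]{k1}, which rests on \cite[Theorem 1]{k1}) states that $\At/\Ker\ell_\infty$ is a non-trivial central extension of $N$. Its class is the Euler class $Eu\in H^2(N,\Z/2\Z)$. We prove both theorems here, for the rooted and for the cyclic tower (Theorems 1 and 2).

The original proof is combinatorial. The action is checked on planar trees modulo reflection moves. Next, expansion maps between the quasi-braid groups are checked against the presentation of Davis, Januszkiewicz and Scott \cite{djs2}. Elements of $\At$ are then encoded by infinite sequences of quasi-braids, and a product of two commutators is computed in this encoding. Later work on the closely related extension of Thompson's group $V$ \cite{wz,kt} also starts from the presentation. We know of no other proof of the theorem for $N$.

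None of these steps is needed below. We label the marked points of a curve by vertices of the tree, so that $N$ acts by changing the labels. The length of a loop is the monodromy of the line bundle of logarithmic volume forms, and the Poincar\'e residue relates these bundles at successive levels of the tower. Residues anticommute. To obtain one bundle on the whole tower we must therefore twist by the determinant of the set of vertices already expanded. A finitely supported permutation of the vertices acts on the twisted bundle by its signature, and this computes the extension.

Several ingredients come from earlier work. The description of the action by relabelling appears in \cite{k1} as a remark following Theorem 1; its complex version is credited there to Neretin and, for tree automorphisms, to Kapranov. Residues and their sign rule are classical \cite{del}, and determinant twists of this kind are familiar from the operads of moduli spaces \cite{gk,dv}. The signature extension of $N$ and its non-triviality are due to Kapoudjian \cite{k2} (see also \cite[\S2]{ks}, and \cite{co} for general near actions). We reprove that result in Lemma 1, with a commuting pair which combines the shift and the halving of a transposition used in \cite[\S3.3]{k1}. What we have not found in the literature is the interpretation of the stable length and the resulting identification of the two extensions.

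Section 1 recalls the classical facts about moduli spaces that we take for granted, and interprets the length. Section 2 constructs the towers and the action. The main theorem is proved in Section 3, and Section 4 draws two consequences. All numbers quoted from \cite{k1} refer to the arXiv version dated February 2001.

\section{The real moduli spaces and their logarithmic volume forms}

\subsection{Stable curves and walls}

For a finite set $I$, let $\Mb_{0,I}$ be the moduli space of real stable curves of genus zero with real marked points labelled by $I$. Such a curve is a tree of circles $\R P^1$, each carrying at least three special (marked or double) points. We use the following standard facts \cite{kn,ka1,ka2,dev,djs1}.

\medskip\noindent
(1) $\Mb_{0,I}$ is a closed connected manifold of dimension $|I|-3$. The singular curves form a union of smooth hypersurfaces with normal crossings, the \emph{walls}. The wall $D_A$ consists of the curves on which a double point separates the labels in $A$ from the others; here $A$ and $I\setminus A$ have at least two elements. The connected components of the strata defined by the walls are the cells of a CW-structure.

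\medskip\noindent
(2) \emph{Grafting} at $i\in I$ attaches a new circle at the point labelled $i$, and replaces this label by two labels $i',i''$ on the new circle. Since $PGL(2,\R)$ is transitive on ordered triples, this involves no choice, not even an order on $\{i',i''\}$. Grafting is a cellular diffeomorphism of $\Mb_{0,I}$ onto the wall $D_{\{i',i''\}}$ of the next moduli space. The other walls cut out on this one exactly the walls of $\Mb_{0,I}$.

\medskip\noindent
(3) Let $I=\{1,\dots,n,\infty\}$ with $n\geq 3$, and index the walls by subsets $A$ not containing $\infty$. Contracting all circles except the one through $\infty$ defines a map from $\Mb_{0,I}$ to the projective space of $\{a\in\R^n:\sum a_i=0\}$. This map is the iterated blow-up, in order of increasing dimension, of the subspaces $\{a_i=a_j\text{ for all }i,j\in A\}$. The subspace indexed by $A$ has codimension $|A|-1$ and gives rise to $D_A$.

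\medskip
Performing the same blow-ups on the sphere $S^{n-2}$ gives a connected double cover $\Mt_{0,I}$ of $\Mb_{0,I}$. Its points are curves with an orientation of the circle through $\infty$. Its walls and cells are lifted from $\Mb_{0,I}$, and (2) holds for it when $i\neq\infty$.

\subsection{Residues}

Let $M$ be one of these manifolds. Choose local coordinates in which the walls are $z_1=0,\dots,z_k=0$. The \emph{logarithmic volume forms} are the sections of the real line bundle $K$ generated locally by
$$\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}\wedge dz_{k+1}\wedge\dots\wedge dz_d .$$
A wall $H=\{z_1=0\}$ has its own bundle $K_H$, defined by the traces of the other walls. The Poincar\'e residue (cf. \cite[\S3.1]{del}) is the isomorphism
$$\Res_H:K|_H\longrightarrow K_H,\qquad \frac{dz_1}{z_1}\wedge\eta\longmapsto\eta|_H ,$$
where $\eta$ has no pole along $H$. It does not depend on the coordinates: multiplying $z_1$ by a nowhere vanishing function $u$, of either sign, only adds the smooth form $du/u$ to $dz_1/z_1$. On the intersection of two walls $H$ and $H'$, the formula gives
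\begin{equation}\label{anti}
\Res_{H'}\Res_H=-\Res_H\Res_{H'} .
\end{equation}

\subsection{The length of a loop}

\begin{de}
Let $\gamma$ be a loop in $\Mt_{0,I}$ which crosses the walls $D_{A_1},\dots,D_{A_r}$ transversely and one at a time. Its length is
$$\ell(\gamma)=\sum_{s=1}^r(|A_s|-1)\in\Z/2\Z .$$
\end{de}

This is the length of \cite[\S3.3]{k1}. There a loop is written as a word with one letter for each wall crossed, and the letter which reverses $k$ consecutive points has weight $k+1$ modulo 2.

By the \emph{monodromy} of a real line bundle we mean the homomorphism $\pi_1\to\Z/2\Z$ which records whether a loop reverses the orientation of the fibre.

\begin{pr}
The length is the monodromy of $K$. In particular it is a homomorphism $\pi_1(\Mt_{0,I})\to\Z/2\Z$.
\end{pr}

\noindent Proof: Pull back a volume form of $S^{n-2}$. This gives a section $\Omega$ of $K$ with no zero outside the walls. Put $c=|A|-1$. Near a point of $D_A$ lying on no other wall, the blow-down map reads
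$$(z,y_2,\dots,y_c,t)\longmapsto(z,zy_2,\dots,zy_c,t),$$
where $t$ stands for the remaining coordinates. So $\Omega$ is a nowhere vanishing multiple of $z^c\,\frac{dz}{z}\wedge dy\wedge dt$. Thus $\Omega$ changes sign across $D_A$ exactly when $|A|-1$ is odd. $\;\square$

\medskip
Following \cite[\S3.4]{k1}, a loop in $\Mb_{0,I}$ is measured by grafting a circle, calling one of the two new points $\infty$, and lifting to the double cover. The lift is closed, because the new circle is oriented by its three special points. By Proposition 1 and the residue isomorphism, this length too is the monodromy of $K$ along the original loop.

\section{The towers and the action of Neretin's group}

We treat two cases at once. In the \emph{rooted} case, $W$ is the set of finite words in the letters $0,1$. In the \emph{cyclic} case the first letter may also be $2$, so that $W$ is the vertex set of the trivalent tree $\mathcal T_2$. The children of a word are obtained by appending one letter.

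A \emph{subtree} will mean a finite set $F\subset W$, closed under taking prefixes, with $|F|\geq3$. Its set of \emph{leaves} $\partial F$ consists of the words outside $F$ whose parent is in $F$.

\subsection{Neretin's group}

Let $P$ be the group of permutations $g$ of $W$ such that, for all but finitely many $v$, $g$ maps the children of $v$ onto the children of $g(v)$. It contains the group $\Sigma_\infty$ of finitely supported permutations and the alternating group $\Alt$ as normal subgroups.

A subtree $F$ is \emph{adapted} to $g$ if it contains all the exceptional vertices $v$. Then $g(W\setminus F)$ is closed under taking children. Hence $gF$ is a subtree, $g$ is an isomorphism of rooted forests $W\setminus F\to W\setminus gF$, and $g(\partial F)=\partial(gF)$.

Neretin's group is the group of isomorphisms of rooted forests $W\setminus F\to W\setminus F'$, two of them being identified if they agree outside a finite set. Counting leaves gives $|F|=|F'|$, so each such isomorphism extends to an element of $P$. Therefore
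$$N=P/\Sigma_\infty .$$
(The cyclic model is written $\mathcal N$ in \cite{k1}.) The \emph{signature extension} is
\begin{equation}\label{sign}
1\to\Z/2\Z=\Sigma_\infty/\Alt\longrightarrow P/\Alt\longrightarrow N\to1 .
\end{equation}

\subsection{The towers}

For a subtree $F$, put
$$M_F=\Mt_{0,\partial F\cup\{\infty\}}\quad\text{(rooted case)},\qquad M_F=\Mb_{0,\partial F}\quad\text{(cyclic case)}.$$
In both cases the curves have $|F|+2\geq5$ marked points. If $v\in\partial F$, grafting at $v$ with new labels $v0,v1$ identifies $M_F$ with a wall of $M_{F\cup\{v\}}$. Graftings at distinct points commute, so $M_F$ is a subcomplex of $M_G$ whenever $F\subset G$. The \emph{tower} is the connected CW-complex
$$X=\varinjlim_F M_F .$$
The subtrees formed by all words of length at most $n$ are cofinal. Hence $X$ is the tower $\Mt_{0,2^\infty}(\R)$ of \cite{k1} in the rooted case, and $\Mb_{0,3.2^\infty}(\R)$ in the cyclic case.

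\subsection{The action}

If $F$ is adapted to $g\in P$, replacing each label $v\in\partial F$ by $g(v)$ defines a diffeomorphism $g_F:M_F\to M_{gF}$. It respects walls and cells.

\begin{theo}
The maps $g_F$ define a faithful cellular action of $N$, and so of its subgroup $V$, on the tower $X$.
\end{theo}

\noindent Proof: For $v\in\partial F$, $g$ maps the pair $\{v0,v1\}$ onto the pair $\{g(v)0,g(v)1\}$. Grafting ignores the order of the new labels, so $g_{F\cup\{v\}}$ extends $g_F$. For large $F$ we have $(hg)_F=h_{gF}\,g_F$. Thus $P$ acts cellularly on $X$. An element of $\Sigma_\infty$ fixes the leaves of every large subtree, so the action factors through $N$.

Suppose that $g$ acts trivially, and let $F$ be adapted to $g$. Take a generic smooth curve $x\in M_F$. As it has at least five marked points, no projective map other than the identity permutes them. View $x$ and $g_F(x)$ in $M_G$, where $G\supset F\cup gF$. In each of them the original circle is the only one with more than three special points, so the isomorphism between the two curves is the identity on this circle. The branch at the point formerly labelled $v$ carries, in $x$, the leaves of $G$ with prefix $v$, and in $g_F(x)$, those with prefix $g(v)$. These two sets coincide, and their longest common prefixes are $v$ and $g(v)$. So $g$ fixes the leaves of every adapted subtree, whence $g\in\Sigma_\infty$. $\;\square$

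\medskip
Let $\hat X$ be the universal cover of $X$, and $\At$ the group of all lifts to $\hat X$ of elements of $N$. We obtain the quasi-braid extension
$$1\to\Pi\longrightarrow\At\longrightarrow N\to1,\qquad \Pi=\pi_1(X)=\varinjlim_F\pi_1(M_F).$$
In the notation of \cite{k1}, $\Pi$ is $PJ_{2^\infty}$ in the rooted case and $Q_{3.2^\infty}$ in the cyclic case.

\section{The Euler class of Neretin's group}

\subsection{A double cover of the tower}

\begin{pr}
There is a double cover $Y\to X$ with the following properties.
\begin{enumerate}
\item Over each $M_F$, its monodromy is the length.
\item The action of $P$ on $X$ lifts to an action on $Y$, in which the even elements of $\Sigma_\infty$ act trivially and the odd ones exchange the two points of each fibre.
\end{enumerate}
\end{pr}

\noindent Proof: Let $K_F$ be the bundle of logarithmic volume forms on $M_F$. Let $\det F$ be the top exterior power of the real vector space with basis $F$, and put
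$$L_F=K_F\otimes\det F .$$
For $v\in\partial F$, let $\Res_v$ be the residue along the wall $M_F$ of $M_{F\cup\{v\}}$. It gives an isomorphism
$$r_v:L_{F\cup\{v\}}|_{M_F}\longrightarrow L_F,\qquad \omega\otimes(v\wedge\xi)\longmapsto\Res_v\omega\otimes\xi\qquad(\xi\in\det F).$$
If $u,v$ are distinct leaves of $F$, then $M_F$ is the intersection of the walls $M_{F\cup\{u\}}$ and $M_{F\cup\{v\}}$ of $M_{F\cup\{u,v\}}$. The sign in (\ref{anti}) cancels the sign in $u\wedge v=-v\wedge u$, so $r_ur_v=r_vr_u$.

Any two ways of growing $F$ into a larger subtree $G$, one vertex at a time, are related by exchanges of two consecutive steps of this kind. We therefore have a transitive system of isomorphisms $L_G|_{M_F}\cong L_F$. The orientations of the fibres of the $L_F$ thus form a double cover $Y$ of $X$. The factor $\det F$ is constant on $M_F$, so property 1 follows from \S1.3.

Let $F$ be adapted to $g\in P$. The diffeomorphism $g_F$ carries $K_F$ to $K_{gF}$, and the bijection $g:F\to gF$ carries $\det F$ to $\det gF$. The resulting maps $g:L_F\to L_{gF}$ are compatible with products in $P$. Since residues do not depend on coordinates, they satisfy $g\,r_v=r_{g(v)}\,g$. Hence $P$ acts on $Y$. Finally, let $g\in\Sigma_\infty$ and let $F$ contain its support. Then $g$ is the identity on $M_F$ and on $K_F$, and it acts on $\det F$ by its signature. $\;\square$

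\subsection{A commutator}

\begin{lem}
There are $a,b\in P$ such that $a^{-1}b^{-1}ab$ is a transposition.
\end{lem}

\noindent Proof: In the cyclic case, let $a$ and $b$ fix all words beginning with 2. It remains to define them on binary words. Below, $\epsilon$ is a letter and $w$ is a possibly empty word.

Let $a$ be the tree automorphism which changes the letter following the first 1, and fixes the words having no such letter. Define $b$ by
$$b(0w)=00w,\qquad b(1\epsilon0w)=01\epsilon w,\qquad b(1\epsilon1w)=1\epsilon w .$$
These rules give a bijection from the complement of $S=\{\varnothing,1,10,11\}$ to the complement of $S'=\{\varnothing,0,1,01\}$. Extend it by any bijection $S\to S'$. Then $b\in P$.

Each of the three rules commutes with $a$: in the first, $a$ acts on $w$ on both sides, and in the other two it changes $\epsilon$ on both sides. So $b^{-1}ab=a$ outside $S$. On $S$, the map $b^{-1}ab$ is the identity, because $a$ fixes $S'$ pointwise, whereas $a$ exchanges $10$ and $11$ and fixes $\varnothing$ and $1$. Thus $a^{-1}b^{-1}ab$ is the transposition of $10$ and $11$. $\;\square$

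\subsection{The central extension}

\begin{theo}[The Euler class]
For both towers, the lengths on the groups $\pi_1(M_F)$ define a surjective homomorphism $\ell_\infty:\Pi\to\Z/2\Z$ whose kernel is normal in $\At$. The extension
$$1\to\Z/2\Z\longrightarrow\At/\Ker\ell_\infty\longrightarrow N\to1$$
is central and non-trivial, so it defines a non-zero class $Eu\in H^2(N,\Z/2\Z)$. Moreover, it is isomorphic to the signature extension {\rm(\ref{sign})}.
\end{theo}

\noindent Proof: By Proposition 2, the lengths are the restrictions of a single homomorphism $\ell_\infty$, the monodromy of $Y$. If $Y$ were disconnected, $P$ would act on the set of its two components. A transposition would exchange them and a commutator would not, contradicting Lemma 1. So $Y$ is connected, $\ell_\infty$ is onto, and $Y=\hat X/\Ker\ell_\infty$.

Let $\mathcal B$ be the group of homeomorphisms of $Y$ which lift elements of $N$. By Proposition 2, every element of $N$ has a lift, hence exactly two. So $\mathcal B$ is an extension of $N$ by $\Z/2\Z$, and it is central, like every extension with kernel of order two.

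Let $q:\hat X\to Y$ be the projection, and let $\hat g\in\At$ lift $g\in N$. Exactly one of the two lifts $g_Y\in\mathcal B$ of $g$ satisfies $g_Y\,q=q\,\hat g$ at a chosen base point. By uniqueness of lifts, this equality then holds everywhere. Together with the action of $P$ on $Y$, this gives two homomorphisms
$$\At\longrightarrow\mathcal B\longleftarrow P ,$$
both inducing the identity of $N$. The first restricts to $\ell_\infty$ on $\Pi$, and the second to the signature on $\Sigma_\infty$. Hence both are onto, with kernels $\Ker\ell_\infty$ and $\Alt$. It follows that $\Ker\ell_\infty$ is normal, and that
$$\At/\Ker\ell_\infty\;\cong\;\mathcal B\;\cong\;P/\Alt$$
as extensions of $N$.

By Lemma 1, $a$ and $b$ commute in $N$ but not in $P/\Alt$. This cannot happen in the trivial extension $N\times\Z/2\Z$. $\;\square$

\section{Further results}

In the cyclic case, the class of (\ref{sign}) is by definition the Virasoro-type class $Gv$ of \cite{k2}. In \cite[\S3.6]{k1} it is expected to differ from $Eu$, although no cycle separating the two classes is found. Theorem 2 shows that there is no such cycle.

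\begin{co}
The Euler class and the Virasoro-type class of Neretin's group are equal: $Eu=Gv$.
\end{co}

The vanishing of $Eu$ on $PGL(2,\Q_2)$ is \cite[Theorem 5]{k1}. The proof sketched there uses Milnor's $K_2$ and a long computation. It can now be replaced by an explicit section over a larger group.

\begin{co}
The Euler class vanishes on $Aut(\mathcal T_2)$, and in particular on $PGL(2,\Q_2)$.
\end{co}

\noindent Proof: An automorphism $g$ of $\mathcal T_2$ maps the children of $v$ onto those of $g(v)$ unless $v$ lies on the segment from $\varnothing$ to $g^{-1}(\varnothing)$. So $Aut(\mathcal T_2)$ is a subgroup of $P$, and this inclusion splits (\ref{sign}) over $Aut(\mathcal T_2)$. $\;\square$

\end{document}
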